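# The structure of graphs with no $W_k$ immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Malekian determined the graphs with no immersion of the wheel $W_4$. We treat all wheels $W_k$. Under the connectivity assumptions that they use, we prove a structure theorem for graphs in which a given vertex is not the centre of a $W_k$ immersion. For every $k\ge5$ we also determine exactly which large $k$-edge-connected graphs have no $W_k$ immersion.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write $V=V(G)$. The set of edges leaving $X$ is $\delta(X)$, and $d(X)=|\delta(X)|$. The number of edges between $X$ and $Y$ is $e(X,Y)$. The graph $G/X$ is obtained by identifying $X$ to one vertex. We call $G$ *internally $k$-edge-connected* if $d(X)\ge k$ whenever $|X|,|V\setminus X|\ge2$.

The wheel $W_k$ is a $k$-cycle together with a centre adjacent to all its vertices. Immersions are weak: vertices map to distinct vertices, and edges to edge-disjoint paths. For $k\ge4$, testing for a $W_k$ immersion reduces to graphs that are 3-edge-connected and internally 4-edge-connected [2, Section 1]. We call such graphs *prime*.

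### Previous results

Belmonte, Giannopoulou, Lokshtanov and Thilikos [1] proved that a prime graph with no $W_4$ immersion is cubic or has bounded tree-width. They asked for a similar result for $W_k$ with $k\ge5$.

DeVos and Malekian [2] characterized, with computer assistance, the prime graphs with no rooted or unrooted $W_4$ immersion. In particular, a prime graph with at least six vertices and no "chain of sausages" of order three avoids $W_4$ if and only if it is cubic.

For $k\ge5$, the strongest results I know of come from general theorems. Marx and Wollan [5] showed that $k$-edge-connected graphs with no immersion of a fixed graph of maximum degree $k$ have bounded tree-cut width; see also [4]. Ding and Qualls [3] showed that large $(6t-4)$-edge-connected graphs immerse long cycles of edge multiplicity $t$, which gives $W_k$ at edge-connectivity about $3k$. Neither result identifies the graphs that avoid $W_k$.

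### New results

Fix $k\ge4$. A vertex $x$ is a *hub* if it is the centre of a $W_k$ immersion. Given $x$, a nonempty set $S\subseteq V-x$ is *light* if $d(S)<k$.

A *strand* through a set $Y$ is a path of $G[Y]$, possibly a single vertex, extended by an entering edge and a different leaving edge from $\delta(Y)$. We call $Y$ a *$t$-braid* if the edges incident with $Y$ can be partitioned into $t$ strands that are all increasing in one linear order of $Y$. The entering edges and the leaving edges form its two *sides*.

A *$t$-rope* is a $t$-braid in which every strand visits every vertex. Thus it is a path of edge multiplicity $t$ with $t$ further edges at each end. The chains of sausages in [2] are 2-ropes.

A vertex $v$ is a *heavy neighbour* of $x$ if $2e(v,x)\ge d(v)$. The *closure* $\operatorname{cl}(x)$ is obtained from $X=\{x\}$ by repeatedly adding vertices $v$ with $2e(v,X)\ge d(v)$.

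**Theorem 1.** For every $k\ge4$ there is $N=N(k)$ with the following property. If $G$ is prime and $x$ is not a hub, then $V-x$ is the union of at most $N$ sets, each of which is

- a single vertex,
- a light set, or
- a $t$-braid contained in $\operatorname{cl}(x)$, with $t\le k$.

Conversely, each such set has at most $2k$ boundary edges or only one vertex. So such a cover prevents a $W_{2kN+1}$ immersion centred at $x$.

The next corollary extends both $W_4$ statements above to every $k$. Part (iii) answers the question of [1].

**Corollary 2.** Let $k\ge4$, and let $G$ be 3-edge-connected and internally $k$-edge-connected.

(i) If $|V|>N+1$, every vertex of degree at least $k$ with no heavy neighbour is a hub. In particular, if $G$ is also simple, then it has no $W_k$ immersion if and only if its maximum degree is less than $k$.

(ii) Let $\ell\ge1$. The same equivalence holds with parallel edges if $|V|>N\ell+1$ and every braid with at most $k$ strands has at most $\ell$ vertices.

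(iii) If $G$ has no $W_k$ immersion, then it has maximum degree less than $k$ or path-width at most $2kN+k+1$.

For $k$-edge-connected graphs we obtain an exact list.

**Theorem 3.** Let $k\ge5$ and $t=\lceil k/2\rceil$. There is $n_0(k)$ such that a $k$-edge-connected graph $G$ with at least $n_0(k)$ vertices has no $W_k$ immersion if and only if one of the following holds.

(a) $k$ is odd, and $G$ is a cycle of edge multiplicity $t$.

(b) $k$ is odd, and $V$ has a partition $(Y,A,B)$ in which $Y$ is a $t$-rope with one side going to $A$ and the other to $B$, $e(A,B)=t-1$, and $|A|,|B|\le2$.

(c) $k$ is even, and $V$ has a partition $(Y,A)$ in which $Y$ is a $t$-rope, and $A$ is a $t$-rope or has two vertices.

(d) $k$ is even, and $V$ has a partition $(Y,A,B)$ in which $Y$ is a $t$-rope with one side going to $A$ and the other to $B$, $e(A,B)=t$, each of $A,B$ is a $t$-rope or has two vertices, and $|A|+|B|\le k-1$.

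The constants $N$ and $n_0$ are computable but very large. We do not classify the small exceptions, so for the single value $k=4$ the description in [2] remains more detailed.

The proofs use no computer. Besides the theorems of Menger and Ramsey, we use one external result: for every planar graph $H$, the graphs with no $H$ minor have bounded tree-width [7].

## 2. Tubes

A path from a set $A$ to a set $B$ meets them only at its ends. We use two simple facts.

**(2.1)** A vertex $x$ is a hub if and only if there are a closed trail, the *rim*, and $k$ trails, the *spokes*, from $x$ to distinct rim vertices other than $x$, all pairwise edge-disjoint.

**(2.2)** If $v$ is a heavy neighbour of $x$, then $G/\{x,v\}$ is immersed in $G$, with $x$ representing the new vertex. Indeed, each other edge at $v$ can be extended by its own edge $vx$.

For $x\notin Y$, define $\operatorname{cl}_Y(x)\subseteq\operatorname{cl}(x)$ like the closure, except that vertices of $Y$ are never added. By (2.2), if the new vertex of $G/\operatorname{cl}_Y(x)$ is a hub, then $x$ is a hub of $G$.

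A *$t$-tube* consists of disjoint vertex sets $B_1,\dots,B_n$, its *blocks*, and disjoint edge sets $E_0,\dots,E_n$ of size $t$, such that for each $i$:

- $G[B_i]$ is connected and $\delta(B_i)=E_{i-1}\cup E_i$;
- there are $t$ edge-disjoint strands through $B_i$ from $E_{i-1}$ to $E_i$.

We identify the tube with $Y=\bigcup B_i$. The strands concatenate to $t$ strands through $Y$. The *sides* are $L=E_0$ and $R=E_n$. Consecutive blocks may be merged. The tube is *long* if $n\ge2k+4$. Tubes are an edge version of the ring-decompositions of [3].

The first lemma completes a partial wheel inside a tube.

**Lemma 4.** Let $Y$ be a long $t$-tube with $t\ge2$. Label at most $k$ edges of $\delta(Y)$ as spoke edges, and some others as rim edges. Suppose that either

(i) each side has exactly one rim edge; or

(ii) each side has exactly two rim edges, or has no rim edge and at least one unlabelled edge.

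Then, edge-disjointly in $G[Y]$, we can join the rim edges in pairs by trails, and extend the spoke edges to distinct vertices of these trails. If both sides have rim edges, each trail joins opposite sides. If there are no rim edges, we obtain one closed trail instead.

*Proof.* Work inwards from $L$, letting each labelled edge follow its strand.

Suppose first that $L$ has no rim edge. We may assume it has a spoke edge, adding a dummy one if necessary. In $B_1$, take a shortest path $J$, possibly trivial, from the spoke strands to the other strands. It uses no strand edge. End a spoke at the first vertex of $J$. The rest of that strand, the path $J$, and the rest of a strand reached by $J$ form a piece of rim. Its two ends leave $B_1$ along different strands.

In each subsequent block, take a shortest path from the strands still carrying spokes to those carrying the rim. It uses no edge of these strands, so we can use it to end one spoke on the rim. After $k+1$ blocks all the spokes from $L$ have ended, in distinct blocks.

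Do the same from $R$. At least two middle blocks remain. In case (i), join the two rim ends by a path through them.

In case (ii), there are now two rim ends on each side. Deleting any one edge leaves intact a left rim strand, a right rim strand and a middle block, and that block meets both strands. By Menger's theorem, two edge-disjoint paths through the middle blocks join the left ends to the right ends. ∎

## 3. The key lemma

**Lemma 5.** Let $G$ be prime, let $Y$ be a long $t$-tube, and suppose $x\notin Y$ is not a hub. Given $k$ edge-disjoint paths from $x$ to $Y$, some side of $Y$ consists entirely of edges that lie on these paths and have an end in $\operatorname{cl}_Y(x)$.

*Proof.* Note that $t\ge k/2\ge2$. Call a side *full* if all its edges lie on the paths, and suppose the lemma fails.

Identify $\operatorname{cl}_Y(x)$ to one vertex, still called $x$. It suffices to show that this vertex is a hub. When describing paths outside $Y$, we regard $Y$ as one vertex $y$. We have:

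- every full side has an edge not incident with $x$;
- $2e(v,x)<d(v)$ for all $v\notin\{x,y\}$;
- every nonempty set $S$ avoiding $x,y$ has $d(S)\ge3$, and $d(S)\ge4$ if $|S|\ge2$.

Orient the paths towards $y$ and delete directed cycles from their union. The resulting acyclic digraph decomposes into $k$ paths from $x$ to $y$ with the original last edges. Call them *routes*. Later we allow routes to become trails, always with the same set of last edges.

An edge is *free* if it is on no route. A *link* between two different routes is a path of free edges, avoiding $x$ and $y$, from a vertex of one to a different vertex of the other. Given a link, the initial segments of the two routes become finished spokes, while their tails and the link form a piece of rim. Links play the role of the graphs $D_m$ in [2].

**Step 1: sufficient conditions.** Each of the following makes $x$ a hub.

(A) A free path joins $y$ to a vertex $v\notin\{x,y\}$ of a route ending on a full side.

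(B) There is a link between routes ending on opposite sides.

(C) For each full side there is a link between two routes ending there, and these links are disjoint.

In (A), end a spoke at $v$, and use the tail of its route and the free path as rim. The free path must end on the other side. Thus Lemma 4(i) completes the wheel in (A) and (B), and Lemma 4(ii) completes it in (C).

We may therefore assume that some side is full and that (A) fails.

**Step 2: a construction.** Let $P$ be a route that ends on a full side and has second vertex $u\ne y$. If another route enters $u$ from a vertex other than $x$, exchange the two initial segments at $u$. This lengthens $P$ and retains all its vertices. By repeating this, we may assume that every route through the second vertex $u$ of $P$ begins with an edge $xu$.

Let $m$ be the first vertex of $P-x$ lying on another route; possibly $m=y$.

*Claim.* After possibly altering the beginnings of $P$ and one other route, there is a free path $J$ avoiding $x,y$ from a vertex $p$ of $P[x,m]$ to a vertex $q\ne p$, such that one of the following holds:

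- $q$ lies on another route; or
- nothing was altered, and $q$ lies on $P$ after $m$.

To prove this, let $I$ be the interior of $P[x,m]$ if $m\ne u$, and let $I=\{u\}$ otherwise. Let $Z$ be the set reachable from $I$ by free paths avoiding $x$. Since (A) fails, $y\notin Z$. If $Z\setminus I$ meets a route, the claim holds without alteration. Assume that it does not.

Suppose $m\ne u$, and let $g=pm$ be the last edge of $P[x,m]$. Every edge leaving $Z$, other than $g$, goes to $x$. At least two edges at $p$ avoid $x$, so there is an edge $h=pq$ with $q\in Z$.

After deleting $g$ and $h$, a set $S\subseteq Z$ has at least one boundary edge if it contains $p$, at least two if it contains $q$, and at least three if it contains both. By Menger's theorem there are three edge-disjoint paths to $x$ avoiding $g,h$, one from $p$ and two from $q$.

Replace $P[x,p]$ by the first path. Prefix any other route with the closed trail formed by the other two. Now $J=h$ is as required.

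Suppose instead that $m=u$, and put $p=u$. Equally many route edges enter and leave $u$, and all entering ones come from $x$. As $2e(u,x)<d(u)$, there is a free edge $h=uq$ with $q\ne x$.

There are two edge-disjoint paths from $q$ to $\{x,u\}$ avoiding $h$. Apart from their last vertices they lie in $Z-u$, so they are free. Let $Q$ be another route through $u$. These two paths and the first edge of $Q$ contain a trail from $x$ to $u$ through $q$. Replace the first edge of $Q$ by this trail, and take $J=h$. This proves the claim.

**Step 3: some $z\notin\{x,y\}$ lies on routes to both sides.** Start Step 2 with a route $P$ through $z$ that ends on a full side. By acyclicity, exchanging initial segments at or before $z$ keeps $z$ on routes to both sides. The alterations in the claim do so too. Hence $z$ lies on $P$ at or after $m$, and on a route $P'$ ending on the opposite side.

Suppose $q$ lies on another route, or on $P$ after $z$. Then $J$ either already satisfies (B), or does so after we exchange the tails of $P$ and $P'$ at $z$.

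Otherwise, nothing was altered and $q$ lies on $P$ strictly between $m$ and $z$. Exchange the initial segments of $P$ and another route at $m$. Now $q$ lies on $P[x,z]$ and $p$ lies on another route. The preceding paragraph applies with $p$ and $q$ interchanged.

**Step 4: there is no such $z$.** Let $V_L$ be the set reachable by free paths avoiding $x$ from interior vertices of routes ending on $L$. Define $V_R$ likewise. If both sides are full, these sets are disjoint, since otherwise (B) holds.

Apply Step 2 for each full side, altering only routes ending on that side. If $q$ lies only on $P$, exchange the initial segments of $P$ and another route at $m$. In every case $J$ is now a link. Unless (B) holds, it links two routes ending on that side.

The link and all newly used edges for $L$ lie within $V_L+x$, and those for $R$ lie within $V_R+x$. The constructions are therefore compatible, and (C) holds. ∎

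**Lemma 6.** Let $B_0,\dots,B_n$ be a $t$-tube avoiding $x$, and let $Y=B_1\cup\dots\cup B_n$. Suppose every edge between $B_0$ and $Y$ has an end in $\operatorname{cl}_Y(x)$. Then $B_0\subseteq\operatorname{cl}(x)$, and $B_0$ is a $t$-braid with the strands of the tube.

*Proof.* List $B_0\cap\operatorname{cl}_Y(x)$ as $v_1,\dots,v_r$ in order of addition. Let $F_i$ be the set of edges incident with $B_0$ that leave
$$\bigl(V\setminus(B_0\cup Y)\bigr)\cup\{v_1,\dots,v_i\}.$$
We have $|F_0|=t$. The rule for adding vertices gives $|F_i|\le|F_{i-1}|$. Every strand meets every $F_i$, so $F_i$ consists of exactly one edge of each strand.

The set $F_r$ contains the $t$ edges between $B_0$ and $Y$, and hence no others. Since $G[B_0]$ is connected, $r=|B_0|$. Every edge incident with $B_0$ therefore lies in some $F_i$, and so on a strand. Each strand meets each $F_i$ once, so it is increasing. ∎

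## 4. Proof of Theorem 1

**Lemma 7.** For all $k,n$ there is $N$ with the following property. Let $G$ be 3-edge-connected, and suppose $x$ is not a hub. Let $\mathcal T$ be a family of subsets of $V-x$ that contains all singletons and all light sets. If $V-x$ cannot be covered by $N$ members of $\mathcal T$, then $G$ has a tube avoiding $x$ with $n$ blocks, none of which is contained in a member of $\mathcal T$.

The proof adapts known ideas: stars and uncrossing from [4, 5], disjoint cycles in a wall from [1], and linked chains from [3, 6].

*Proof.* **Step 1: stars.** Put $M=2k+1$. Call $z$ *anchored* if it lies in no light set. Equivalently, $z=x$ or there are $k$ edge-disjoint $x$–$z$ paths. A *star at $z$* consists of $M$ other vertices, its *tips*, each joined to $z$ by three paths, with all $3M$ paths edge-disjoint.

No anchored vertex $z$ has a star. For $z=x$, a star gives a wheel: use one path to each of $k$ tips as a spoke and the other two for the rim.

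For $z\ne x$, add a source with capacity $k$ to $x$ and capacity 3 to each tip. Start with a flow of value $k$ through $x$ to $z$, and augment it to value at least $3M$. Augmenting paths never decrease the flow on an arc leaving the source. So $x$ retains $k$ units, and at least $M-k=k+1$ tips receive three units. Choose $k$ of these tips other than $x$. Routing the spokes and the rim through $z$ makes $x$ a hub.

Let $K(z)$ consist of $z$ and all vertices joined to it by $3M$ edge-disjoint paths. For anchored $z$, these sets partition the anchored vertices. We claim that
$$|K(z)|\le M,\qquad d(K(z))\le24M^3. \tag{4.1}$$
The first bound holds because otherwise Menger's theorem gives a star at $z$.

For the second, let $z^*$ be the new vertex of $G'=G/K(z)$. No cut of size less than $3M$ splits $K(z)$. Hence no vertex is joined to $z^*$ by $3M$ edge-disjoint paths. For the same reason, Menger's theorem would turn a star at $z^*$ into a star at $z$, so there is none.

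Each component of $G'-z^*$ can supply a tip, so there are fewer than $M$ components. Take a spanning tree of each, and prune it until all its leaves are neighbours of $z^*$. The resulting forest has maximum degree less than $3M$.

Root the trees, and repeatedly cut off a minimal descendant subtree containing at least three neighbours of $z^*$. Each such subtree contains fewer than $6M$ neighbours and supplies a tip, so fewer than $M$ are cut off. Thus $z^*$ has at most $6M^2+2M\le8M^2$ neighbours. Each sends fewer than $3M$ edges to $z^*$. This proves (4.1).

**Step 2: cells.** We have
$$d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A).$$
So if two light sets overlap, one can be discarded or replaced by its difference with the other. A union of $j$ light sets can therefore be partitioned into at most $j$ light sets. Taking components partitions it into at most $jk$ connected light sets.

Partition the union of all light sets into as few connected light sets as possible. The *cells* are these sets and the components of the graphs $G[K(z)]$ for anchored $z$. The cells partition $V$.

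Every light set $S$ meets at most $k^2$ cells. Indeed, it splits fewer than $k$ cells, so the union of the cells it meets is a union of at most $k$ light sets. The bound follows from minimality.

Let $G^*$ be obtained by contracting each cell. Its maximum degree is at most $24M^3$.

**Step 3: $G^*$ has bounded tree-width.** Fix a planar graph $H_0$ of maximum degree three that contains $k^2+2$ disjoint cycles of length greater than $k^2$, any two joined by $k$ edge-disjoint paths. A large cylindrical wall will do.

Suppose $H_0$ is a minor of $G^*$. Then $G$ contains a subdivision $H$ of $H_0$ with the vertices of $H_0$ in distinct cells. None of the specified cycles lies in a light set. Discard the one containing $x$, if there is one.

Perform $k$ rounds. In each, use Menger's theorem to choose $k$ edge-disjoint paths from $x$ to the union of the remaining cycles, and set aside the cycles on which they end. Some cycle $C$ remains, and all the chosen paths avoid it. Let $H'$ be the union of $H$ and these paths.

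Suppose $V(C)\subseteq S\subseteq V(H')-x$ and $d_{H'}(S)<k$. Every specified cycle meets $S$, and fewer than $k$ are split by $S$. Hence all the cycles set aside in some round lie in $S$. The paths of that round contradict $d_{H'}(S)<k$.

So $H'$ has $k$ edge-disjoint paths from $x$ to $C$. Their ends are distinct, because the vertices of $C$ have degree at most three in $H'$. Thus $x$ is a hub, a contradiction. By [7], the tree-width of $G^*$ is bounded in terms of $k$.

**Step 4: a chain.** Take a bounded-width tree-decomposition of $G^*$ on a subcubic tree, with each cell assigned to its own leaf whose bag contains it. Root the tree at the leaf of the cell containing $x$.

Each tree edge determines the union of the cells assigned below it. Every edge of $G^*$ leaving this union has an end that lies in both bags of the tree edge. Hence these unions have $d\le w$ for some $w=w(k)$. Each union of more than one cell splits into two smaller such unions.

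Let $\mu(S)$ be the least number of members of $\mathcal T$ covering $S$. This function is monotone and subadditive. Descend the tree, always choosing the part with larger $\mu$. The value starts at $N-M$ or more, ends at $M$ or less, and falls by at most half in each step.

By choosing $N$ large, we therefore obtain a chain $Y_0\supset Y_1\supset\cdots$ in $V-x$, as long as we wish, with
$$d(Y_i)\le w,\qquad \mu(Y_{i-1}\setminus Y_i)>w. \tag{4.2}$$

We may also assume that, for some $s\le w$, all members have $d=s$ and all sets nested between the first and last members have $d\ge s$. To see this, divide a much longer chain into disjoint runs. If some run has no intermediate set with $d$ below the current upper bound, use that run. Otherwise choose one such set from each run. This preserves (4.2) and lowers the upper bound, which can happen at most $w$ times.

**Step 5: a tube.** Take $s$ edge-disjoint paths from $V\setminus Y_0$ to the last member of the chain. Each $\delta(Y_i)$ consists of exactly one edge of each path. For $i<j$, every component of $G[Y_i\setminus Y_j]$ meets a path, and every path meets at most one component.

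Colour $(i,j)$ by the family of sets of paths that meet the individual components. By Ramsey's theorem, pass to a long subchain with only one colour. For each set of paths in this colour, the corresponding components of the successive differences form a tube.

There are at most $w$ such tubes. By (4.2), each difference has a component contained in no member of $\mathcal T$. If the subchain is long enough, one tube has $n$ such blocks. Merging consecutive blocks finishes the proof. ∎

**Proof of Theorem 1.** Let $\mathcal T$ consist of the sets listed in the theorem, and apply Lemma 7 with $n=2k+6$. If the required cover does not exist, we obtain a tube $B_0,\dots,B_{2k+5}$.

The long tube $Y=B_1\cup\dots\cup B_{2k+4}$ lies in no light set, so there are $k$ edge-disjoint paths from $x$ to $Y$. Lemma 5 gives a side lying on these paths, so the tube has at most $k$ strands. By Lemma 6, $B_0$ or $B_{2k+5}$ belongs to $\mathcal T$, a contradiction. ∎

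**Proof of Corollary 2.** Suppose $d(x)\ge k$ and $x$ is not a hub. Then all light sets are singletons, so Theorem 1 covers $V-x$ by $N$ singletons and braids. This gives (ii).

If $x$ has no heavy neighbour, then $\operatorname{cl}(x)=\{x\}$ and no braids occur. A simple graph of minimum degree at least three has no heavy neighbours. This gives (i).

For (iii), delete $x$, the singletons, and the inner ends of the boundary edges of the braids. This removes at most $2kN+1$ vertices. Each remaining component lies in one braid, whose linear order shows that it has path-width at most $k$. ∎

## 5. Proof of Theorem 3

Throughout this section, $k\ge5$, $t=\lceil k/2\rceil$, and "rope" means $t$-rope.

### 5.1 The listed graphs have no hub

We use an observation from [2]. Let $x$ be a hub. Suppose $x\in X_1\subset X_2\subset\cdots$, where $|X_1|\le2$, each step adds one vertex, and $d(X_i)\le k$ for all $i$. Then no $X_i$ contains the far end of a spoke. Otherwise the first such set contains exactly one, and its boundary contains $k-1$ spoke edges and two rim edges.

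In (c) and (d), start with the part containing $x$. If it is a rope, build it up from $x$ through intervals. If this part is $Y$ in (d), fewer than $k$ vertices remain. In all other cases the chain continues through the other ropes, taking $Y$ first, until at most two vertices remain. Each outcome is a contradiction. The same argument handles $x\in A\cup B$ in (b).

It remains to treat (a), and (b) with $x\in Y$. View $G$ as a cycle of nodes joined by bundles of edges. The nodes are single vertices, except for $A$ and $B$. Let $I$ be the maximal arc of nodes that contains $x$ and no far end of a spoke.

Since $d(I)\le k+1$, each spoke crosses $\delta(I)$ once and the rim does not cross it. As $k=2t-1$, one bundle carries $t$ spokes into a node $U$. Say $j\ge1$ spokes end in $U$. The other bundle at $U$ must contain at least $t-j$ spoke edges and two rim edges. This is impossible: either $j=1$ and that bundle has size at most $t$, or $j=2$ and it has size $t-1$.

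### 5.2 A long rope

Now let $G$ be $k$-edge-connected and sufficiently large, with no hub. Apply Lemma 7 at any vertex, with $\mathcal T$ consisting of the singletons. We obtain a tube made of three consecutive subtubes, each with $4k+9$ blocks. By Lemmas 5 and 6, one of the outer subtubes is a braid, say with $s$ strands. Each of its vertices lies on at least $t$ strands.

Suppose $s>t$. Choose $z$ in the middle block of this subtube. There is a long tube on each side of that block. Use $t$ strands through $z$ to send $t$ spokes to one tube and $k-t$ to the other.

- If $s\ge t+2$, use two further strands for the rim, and apply Lemma 4(ii) to both tubes.
- If $s=t+1$, then $s<k$. By $k$-edge-connectivity, a path outside the subtube joins its two sides. Use this path and the remaining strand for the rim, and apply Lemma 4(i) to both tubes.

In both cases $z$ is a hub. Hence $s=t$, and the braid is a rope.

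Extend it to a maximal rope $Y$ with sides $L,R$, and put $W=V\setminus Y$. A rope is a tube with singleton blocks. If $|W|=1$, then (a) or (c) holds, so assume $|W|\ge2$.

**(5.1)** No vertex of $W$ of degree $2t$ is incident with all of $L$ or all of $R$.

Indeed, such a vertex $v$ would either extend the rope, or meet both sides and give $d(Y+v)\le2t-2<k$.

Lemma 5 gives the following.

**(5.2)** For each $x\in W$, the set $\operatorname{cl}_Y(x)$ contains the outer ends of all of $L$ or of all of $R$. In particular, $x$ has a heavy neighbour in $W$ unless it is incident with a whole side.

A *heavy pair* consists of a vertex and a heavy neighbour. Contracting a heavy pair in $W$ preserves $k$-edge-connectivity and the rope $Y$. By (2.2), it also preserves the absence of hubs. Both (5.2) and the next lemma use only these properties, so they apply after such contractions.

### 5.3 Three-vertex sets

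**Lemma 8.** Let $A\subseteq W$ have $|A|=3$ and $d(A)=k$. Take $k$ edge-disjoint paths from $A$ to $Y$, and colour each edge of $\delta(A)$ by the side on which its path ends. Then $A$ is a rope, or some vertex of $A$ has degree $2t$ and is incident with $t$ edges of one colour.

*Proof.* Suppose not. The colour classes have sizes $t$ and $k-t$. Two edges $f,g\in\delta(A)$ form a *good pair* if every class of size $t$ contains one of them. Edges of different colours always form a good pair.

For $S\subsetneq A$, let $o(S)$ be the number of edges of $\delta(A)$ at $S$, and put
$$\sigma(S)=e(S,A\setminus S)-o(S)=d(A\setminus S)-k\ge0.$$
For a vertex, $\sigma(v)=d(v)-2o(v)\ge k-2o(v)$.

We will write $A=\{x,u,v\}$ and choose a good pair $f,g$. We will also choose a trail $K$ in $G[A]$ that joins their ends and visits $u$ and $v$. Let $c(S)$ count the edges of $K$ leaving $S$, and let $r(S)$ count the edges $f,g$ at $S$. We require
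$$\sigma(S)\ge c(S)+|S|-r(S)\quad\text{for }S=\{u\},\{v\},\{u,v\}. \tag{5.3}$$
If $e(u,v)=0$, the third condition follows from the first two.

Given (5.3), Menger's theorem routes spokes in $G[A]-E(K)$ from $x$ to $u$, to $v$, and to the $k-2$ edges of $\delta(A)\setminus\{f,g\}$. Use $K,f,g$ as rim and continue along the paths to $Y$. Since the pair is good, Lemma 4 makes $x$ a hub, a contradiction.

*Case 1: all of $\delta(A)$ is at one vertex $x$.* All three values of $\sigma$ in (5.3) are at least $k\ge5$. Take any good pair. Let $K$ be a triangle if there is one, and a doubled spanning path otherwise.

We may now assume that $\delta(A)$ has at least two ends in $A$. Then some good pair has distinct ends.

*Case 2: some good pair has distinct ends $u,v$ with $\sigma(u),\sigma(v)\ge1$.* Take $K=uv$, or $K=uxv$ if $e(u,v)=0$.

We may now assume that some vertex $x$ has $\sigma(x)=0$. With $p=o(x)$, we have $d(x)=2p$ and $t\le p<k$.

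If a second vertex had $\sigma=0$, then $k=2t$, and both vertices would have $t$ edges inside $A$. All these edges would go to the third vertex, since it has degree at least $k$. Then $A$ would be a rope. Hence $\sigma(u),\sigma(v)\ge1$. Name these vertices so that $o(u)\ge o(v)$. Then
$$\sigma(v)\ge k-2o(v)\ge p\ge3.$$

*Case 3: some good pair has both ends in $\{u,v\}$.* If $o(v)>0$, we can choose such a pair with distinct ends, as in Case 2. Otherwise $e(u,v)\ge k-p=o(u)\ge2$, and we take $K=uvu$.

*Case 4: no good pair has both ends in $\{u,v\}$.* The $k-p$ edges of $\delta(A)$ at $\{u,v\}$ have one colour. If $p=t$, there are at least two of them, so they miss a colour class of size $t$. That class lies at $x$, contrary to our supposition.

Thus $p>t$, and $\sigma(\{u,v\})=2p-k\ge2$. Choose $f$ at $u$, and $g$ of the other colour at $x$. Take $K=uvx$ if possible. If $e(u,v)=0$, take $K=uxvx$. If $e(v,x)=0$, take $K=uvux$; here $\sigma(u)=p+e(u,v)-o(u)\ge3$.

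In each case (5.3) holds. ∎

### 5.4 Odd $k$

Suppose there are $t$ edge-disjoint strands through $W$ from $L$ to $R$. Let $x$ be the vertex of $Y$ incident with $L$. Apply Lemma 5 to the long tube $Y-x$, using these strands and $t-1$ edges from $x$ to $Y-x$.

Only $R$ is full, so $x$ has a heavy neighbour $v\in W$. This vertex is incident with all of $L$ and has degree at most $2t$. All $t$ strands pass through it, so $d(v)=2t$. This contradicts (5.1).

By Menger's theorem, $W$ therefore has a partition $(A,B)$ with
$$a+b+e(A,B)\le t-1,$$
where $a$ counts the edges of $L$ at $B$, and $b$ counts those of $R$ at $A$. Both parts are nonempty. Now
$$k\le d(A)=t-a+b+e(A,B)\le k-2a.$$
Thus $a=0$. Likewise $b=0$, and then $e(A,B)=t-1$.

Suppose $|A|\ge3$. A heavy pair spans at least $t$ edges, so none meets both $A$ and $B$. By (5.2), some heavy pair in $A$ does not contain all the outer ends of $L$:

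- If $L$ has two distinct outer ends, take a third vertex of $A$ and its heavy neighbour.
- If $L$ has only one outer end $v$, then $v$ is a heavy neighbour of at most one vertex of $A$. So some vertex of $A-v$ has a heavy neighbour in $A-v$.

Contracting such a pair preserves (5.1), so we may reduce to $|A|=3$. The set $A$ is not a rope, since $d(A)$ is odd. Its colour class of size $t$ is $L$. Lemma 8 now contradicts (5.1).

Hence $|A|\le2$, and similarly $|B|\le2$. This is outcome (b).

### 5.5 Even $k$

Partition $W$ into nonempty *layers* $A_1,\dots,A_r$ so that $L$ goes to $A_1$, $R$ goes to $A_r$, consecutive layers are joined by exactly $t$ edges, and no other layers are adjacent. This is possible with $r=1$. Choose $r$ maximum. Contractions inside layers preserve this maximality.

Each layer has $t$ *left* edges and $t$ *right* edges.

**(5.4)** In a layer with at least two vertices, no vertex of degree $k$ is incident with all the left edges or all the right edges.

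Indeed, if such a vertex met both kinds, the rest of the layer would have $d<k$. Otherwise the vertex could be made a separate layer.

By (5.1), $|A_1|,|A_r|\ge2$. If $r\ge3$, take $x\in A_2$. By (5.2), $\operatorname{cl}_Y(x)$ meets $A_1\cup A_r$, and the first vertex added from this union contradicts (5.4). Hence $r\le2$.

**Every layer $A$ with $|A|\ge3$ is a rope.** We use induction on $|A|$. For $|A|=3$, apply Lemma 8 and (5.4), noting that the colour classes are the left and the right edges.

Let $|A|\ge4$, and choose a vertex of $A$ incident with neither all the left nor all the right edges. By (5.2) it has a heavy neighbour in $W$. At least $t$ edges join the two, so this heavy pair $\pi$ lies in $A$.

By induction, the image of $A$ in $G/\pi$ is a rope. By (5.4), each side of this rope contains both a left and a right edge of the layer.

Let $a$ be a neighbour of $\pi$ on this rope, and put $A'=\pi\cup\{a\}$. Extend the $k$ edges of $\delta(A')$ along the rope and then to $Y$. Both colours occur at $a$, and both occur at $\pi$. No vertex is incident with a whole colour class, so Lemma 8 shows that $A'$ is a rope. The vertex $a$ is one of its ends, and hence $A$ is a rope.

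If $r=1$, we have outcome (c). Let $r=2$, with layers $A,B$. To obtain (d), it remains to rule out $|A|+|B|\ge k$.

Suppose this inequality holds. By contracting heavy pairs, shorten the layers until $|A|+|B|=k$, keeping at least two vertices in each. Similarly contract $Y$ to one vertex $x$. We may assume $|A|\ge t\ge|B|$, so $A$ is a rope. We show that $x$ is a hub.

*The rim.* By (5.4), each end of a layer that is a rope has an edge to $x$ and an edge to the other layer. Choose $A$–$B$ edges $f,g$ at the two ends of $A$. We can give them distinct ends in $B$, unless $B=\{u,v\}$ and all $A$–$B$ edges meet $u$. The rim consists of $f,g$, a spanning path of $A$, and a spanning path of $B$. In the exceptional case, use the trail $uvu$ in $B$. The estimates below show that the required edges $uv$ exist.

*The spokes.* Use all $k$ edges at $x$. Of the $t$ spokes entering $B$, end one at each vertex of $B$. Send the other $t-|B|\le t-2$ to $A$, avoiding $f,g$. Then $A$ receives exactly $|A|$ spokes, one for each vertex.

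This routing is possible inside a rope. At most $t-1$ spokes enter at each end, and $t-1$ non-rim edges join consecutive vertices.

Finally, suppose $B=\{u,v\}$, and put $\alpha=e(v,x)-e(v,A)$. Then $e(u,v)>|\alpha|$. Otherwise
$$k\le d(v)\le2\max\{e(v,x),e(v,A)\}\le k,$$
contrary to (5.4). If $f,g$ have distinct ends in $B$, the routing needs $|\alpha|+1$ edges $uv$. In the exceptional case $\alpha\ge0$, and it needs $|\alpha-1|+2$. This equals $\alpha+1$ if $\alpha\ge1$, while $\alpha=0$ gives $e(u,v)=d(v)\ge k$. So there are always enough edges.

Thus $x$ is a hub, and by (2.2) $G$ immerses $W_k$, a contradiction. Outcome (d) holds, and Theorem 3 is proved. ∎
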